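\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\K}{\mathbb K}
\newcommand{\Cl}{C\ell}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

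\title[The optimal spectral window for localizers]{The optimal spectral window for localizers\\ in real and complex $KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be the operator of an unbounded Kasparov module, and let $H$ be selfadjoint and invertible, with gap $g$ and $\lambda=\|[D,H]\|$. We show that for every $\rho>\lambda/g$ the index pairing is computed by a spectral localizer which uses only the spectrum of $D$ in $[-\rho,\rho]$. This is optimal: for $\rho<\lambda/g$ the truncated data do not determine the index. The optimal localizer is built from the phase of $H$. For the localizer built from $H$ itself, any radius larger than $4\lambda/g$ suffices, whatever the norm of $H$. We also find the asymptotically exact range of the tuning parameter. The index formula holds for graded real or complex $C^*$-algebras, hence in all degrees, and needs only a locally compact resolvent.
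\end{abstract}

\maketitle

\section{Introduction}

\subsection{Earlier results}\label{ss:earlier}
Let $X$ be a countably generated Hilbert module over a trivially graded $\sigma$-unital $C^*$-algebra $B$, with grading operator $\gamma$. Let $D$ be an odd selfadjoint regular operator on $X$ with compact resolvent. Let $H\in\LL(X)$ be even, selfadjoint and invertible, and suppose that $H$ preserves $\Dom D$ and that $[D,H]$ is bounded. Put
\[
g=\|H^{-1}\|^{-1},\qquad M=\|H\|,\qquad \lambda=\|[D,H]\|.
\]
We write $\Ind(H,D)\in K_0(B)$ for the pairing of the projection $1_{>0}(H)$ with the class $[D]\in KK(C^*(1,H),B)$.

Suppose first that $B=\C$, and let $P=1_{(-\rho,\rho)}(D)$. Loring and Schulz-Baldes \cite{LS1,LS2} discovered that for suitable $\kappa,\rho>0$ the finite matrix $P(\kappa D+\gamma H)P$ is invertible and
\begin{equation}\label{eq:sig}
\Ind(H,D)=\tfrac12\sig\big(P(\kappa D+\gamma H)P\big)+\tfrac12\sig(\gamma P).
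\end{equation}
The last term vanishes for invertible $D$; it appears in \cite{Kaad,Dun}.

For general $B$, let $Z_0,Z_1\in\LL(X)$ be selfadjoint invertibles with compact difference. We write $[Z_0:Z_1]\in K_0(B)$ for the relative class $[1_{>0}(Z_1)]-[1_{>0}(Z_0)]$, defined by excision as in \cite[\S3, \S5]{Kaad}. Kaad's main theorem \cite[Theorems 1.1 and 9.1]{Kaad} states that $\Ind(H,D)=[-\gamma:L(H)]$, where
\begin{equation}\label{eq:kaad}
L(H)=\Phi\gamma H\Phi+\kappa\Psi D\Psi-(1-\Psi^4)^{1/2}\gamma .
\end{equation}
Here $\Phi=\varphi(D/2\rho)$ and $\Psi=\varphi(D/4\rho)$, for a sufficiently regular even function $\varphi$ which equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. (Our $\rho$ is half of his.)

The best sufficient conditions in terms of $g,M,\lambda$ that we know of are the following.
\begin{itemize}
\item In \cite{LS2}, \cite[Theorem 10.3.1]{DSW} and \cite{Dun}, the condition is $2g/\rho<\kappa\le g^3/(12M\lambda)$. It forces $\rho>24M\lambda/g^2$.
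\item Cerjan and Schulz-Baldes \cite{CS} improve this to $2g/\rho<\kappa<g^3/((4.56M+g)\lambda)$. It forces $\rho>(9.12M+2g)\lambda/g^2$.
\item Kaad assumes
\begin{equation}\label{eq:kaadcond}
\Big(\kappa+\frac{c_\varphi M}{2\rho}\Big)\lambda<\min\{g^2,\kappa^2\rho^2\},
\end{equation}
with a constant $c_\varphi\ge2\sup|\varphi'|\ge4$. His localizer uses a spectral window of radius $4\rho>2c_\varphi M\lambda/g^2$.
\end{itemize}
All these radii grow with the condition number $M/g$. Even when $H^2=g^2$, the best of the radii for \eqref{eq:sig} is $11.12\,\lambda/g$.

Li and Mesland \cite{LM} treat the complex odd pairing with values in $K_0(B)$. Doll and Schulz-Baldes \cite{DS} treat real pairings on Hilbert space. Van den Dungen \cite{Dun} derives the two complex Hilbert space formulas from a Kasparov product, and leaves the extension of that approach to the real setting open. Relative commutator bounds \cite{CS} and unbounded Hamiltonians \cite{SB} are further directions, which we do not pursue.

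\subsection{The optimal window}

\begin{dfn}\label{d:good}
For $\kappa,\rho>0$ put
\[
\alpha=\frac{\lambda}{2\kappa\rho^2},\qquad \beta=\frac{\kappa\lambda}{2g^2}.
\]
We call $(\kappa,\rho)$ \emph{good} if at least one of the following holds:
\[
\text{(I)}\quad \frac{M^2}{g^2}\,\alpha+\beta<1;
\qquad\qquad
\text{(II)}\quad \alpha<1\ \text{ and }\ (1-\alpha)^2(1-\beta)>\frac{8\lambda}{3g\rho}.
\]
\end{dfn}

Each condition implies $\beta<1$. Condition (II) does not involve $M$.

\begin{mainthm}\label{t:A}
In the setting of \S\ref{ss:earlier}, let $(\kappa,\rho)$ be good. Let $\phi,\psi:\R\to[0,1]$ be any even continuous compactly supported functions with $\phi=1$ on $[-\rho,\rho]$ and $\psi=1$ on $\supp\phi$. Define $L(H)$ by \eqref{eq:kaad} with $\Phi=\phi(D)$ and $\Psi=\psi(D)$. Then $L(H)$ is invertible and
\[
\Ind(H,D)=[-\gamma:L(H)]\quad\text{in }K_0(B).
\]
If $B=\C$, then $P(\kappa D+\gamma H)P$ is invertible on $PX$ and \eqref{eq:sig} holds.
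\end{mainthm}

Every pair satisfying \eqref{eq:kaadcond} is good (Remark~\ref{r:contains}), so Theorem~\ref{t:A} contains Kaad's theorem in its quantitative form. No regularity of $\phi$ and $\psi$ is needed. Both can therefore be supported in an arbitrarily small neighbourhood of $[-\rho,\rho]$.

\begin{cor}\label{c:radius}
Let $\lambda>0$. Theorem~\ref{t:A} computes $\Ind(H,D)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\rho>\lambda/g$ and $\kappa=1/\rho$, with $H$ replaced by its phase $\sgn H$ in the localizer.
\item[(b)] $\rho>M\lambda/g^2$ and $\kappa=M/\rho$.
\item[(c)] $\rho\ge4\lambda/g$ and $\kappa=g^2/(3\lambda)$.
\item[(d)] $(1+\varepsilon)\frac{\lambda}{2\rho^2}\le\kappa\le(1-\varepsilon)\frac{2g^2}{\lambda}$, provided $\rho g/\lambda$ exceeds a constant depending only on $\varepsilon>0$.
\end{enumerate}
\end{cor}

The radius in (a) cannot be improved by any method, and both endpoints in (d) are optimal.

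\begin{mainthm}\label{t:B}
Fix $g,\lambda,\kappa,\rho>0$. Call $(X,D,H)$ an \emph{example} if $B=\C$, $\dim X<\infty$, $H^2=g^2$ and $\|[D,H]\|\le\lambda$.
\begin{enumerate}
\item[(a)] If $\rho<\lambda/g$, there are examples $(X,D,H)$ and $(X,D,H')$ with $\Ind(H,D)\ne\Ind(H',D)$ such that, for every function $f$, the operators $f(H)$ and $f(H')$ have the same compression to the range of $1_{[-\rho,\rho]}(D)$.
\item[(b)] If $\rho\le\lambda/g$, or $\kappa\ge2g^2/\lambda$, or $\kappa<\lambda/(2\rho^2)$, there is an example in which $P(\kappa D+\gamma H)P$ is singular or \eqref{eq:sig} is false.
\end{enumerate}
\end{mainthm}

For the localizer built from $H$ itself, with $M/g$ unrestricted, the best radius thus lies between $\lambda/g$ and $4\lambda/g$. We do not determine it exactly.

\subsection{All degrees, real and complex}\label{ss:general}
Theorem~\ref{t:A} is deduced from a general formula. Let $\F$ be $\R$ or $\C$. From now on $C^*$-algebras and Hilbert modules are over $\F$ and are $\mathbb Z/2$-graded, and modules are countably generated. When $\F=\R$, resolvents and estimates are taken in the complexification. We write $\Sigma Y=C_0((0,1),Y)$ and $\{a,b\}=ab+ba$.

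A \emph{pair} $(Z_0,Z_1)$ on a Hilbert $B$-module consists of two odd selfadjoint regular invertible operators such that $Z_1=Z_0+W$, with $W$ bounded and $W(Z_0+i)^{-1}$ compact. The segment from $Z_0$ to $Z_1$ defines a spectral flow class
\[
\SF(Z_0,Z_1)\in KK(\F,\Sigma B),
\]
recalled in \S\ref{s:product}.

Let $A$ be separable and $B$ be $\sigma$-unital. Let $(X,\pi,D)$ be an unbounded Kasparov $(A,B)$-module \cite{BJ}. Thus $D$ is odd, selfadjoint and regular, $\pi(a)(D+i)^{-1}$ is compact for $a\in A$, and the elements of a dense graded $*$-subalgebra $\mathcal A$ preserve $\Dom D$ and have bounded graded commutators with $D$. Let $A^+$ be a unital graded $C^*$-algebra which contains $A$ as a graded ideal and to which $\pi$ extends as a unital graded representation. The unitization is one choice.

For a finite-dimensional graded Hilbert space $V$ put $A_V=\End(V)\hot A$. We keep the names $D$ and $\pi$ for $1\hot D$ and $\mathrm{id}\hot\pi$ on $V\hot X$. An \emph{input} consists of odd selfadjoint invertibles $h_0,h_1\in A^+_V$ with $h_1-h_0\in A_V$, such that $S_j=\pi(h_j)$ preserves $\Dom D$ and $\{D,S_j\}$ is bounded. Inputs are cycles for van Daele's $K$-theory \cite{VD}, and they are pairs on the $A$-module $V\hot A$. We call $(\kappa,\rho)$ good for $S_j$ if Definition~\ref{d:good} holds with
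\[
g=\|S_j^{-1}\|^{-1},\qquad M=\|S_j\|,\qquad \lambda=\|\{D,S_j\}\|.
\]

A \emph{$\rho$-cutoff} is an even operator $0\le\Phi\le1$ which commutes with the resolvent of $D$ and satisfies $\Phi f(D)=f(D)$ for all $f\in C_0(-\rho,\rho)$. It is \emph{supported in} $[-R,R]$, where $R\ge\rho$, if $\Phi f(D)=0$ for every bounded continuous $f$ vanishing on $[-R,R]$. Examples of cutoffs are $\phi(D)$, the identity, and $1_{(-\rho,\rho)}(D)$ when $X$ is a Hilbert space. Put $c_R(x)=\max\{-R,\min\{x,R\}\}$ and $D_R=c_R(D)$.

\begin{mainthm}\label{t:C}
Every class in $KK(\F,\Sigma A)$ equals $\SF(h_0,h_1)$ for some input. Given any input, let $(\kappa,\rho)$ be good for $S_0$ and $S_1$, and let $\Phi$ be any $\rho$-cutoff. Then the operators $L_j=\kappa D+\Phi S_j\Phi$ form a pair, and
\[
\SF(h_0,h_1)\otimes_A[D]=\SF(L_0,L_1)\quad\text{in }KK(\F,\Sigma B).
\]
If $\Phi$ is supported in $[-R,R]$, the same holds for the bounded operators $\kappa D_R+\Phi S_j\Phi$. If $\Phi$ is a projection, the same holds for the restrictions of $L_0,L_1$ to its range.
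\end{mainthm}

After tensoring with Clifford algebras, this covers the four complex and the sixty-four real pairings $K_i(A)\times KK_j(A,B)\to K_{i+j}(B)$. In particular it supplies the real extension left open in \cite{Dun}.

The idea of obtaining the untruncated localizer as a Kasparov product with a suspended class is taken from van den Dungen \cite{Dun}, who builds on work of Wahl. The Fourier method for commutators in Lemma~\ref{l:comm} is the one used in \cite{LS1,Kaad,CS}. The main new ingredients are Proposition~\ref{p:inv}, which treats all cutoffs at once, and the examples of \S\ref{s:opt}.

\section{Invertibility}\label{s:inv}

No grading or compactness is used in this section. Let $D$ be selfadjoint and regular on a Hilbert $B$-module $X$. Let $S\in\LL(X)$ be selfadjoint and invertible, and assume that $S$ preserves $\Dom D$ and that $T=\{D,S\}$ is bounded. Put $g=\|S^{-1}\|^{-1}$, $M=\|S\|$ and $\lambda=\|T\|$. For $S=\gamma H$ we have $T=[D,H]\gamma$, so these are the constants of \S\ref{ss:earlier}.

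The first lemma is standard. We include the proof because the constant matters.

\begin{lemma}\label{l:phase}
The operators $S^{-1}$ and $\sgn S$ preserve $\Dom D$, and
\[
\|\{D,S^{-1}\}\|\le\lambda/g^2,\qquad \|\{D,\sgn S\}\|\le\lambda/g.
\]
\end{lemma}

\begin{proof}
Let $s\in\R$ and $Y=S^2+s^2$. Then $[D,Y]=TS-ST$ is bounded, and on $\Dom D$
\[
(D+it)Y=\big(Y+[D,Y](D+it)^{-1}\big)(D+it).
\]
For large real $t$ the right side maps $\Dom D$ onto $X$. Hence $Y\Dom D=\Dom D$, and $G_s=(S+is)^{-1}=(S-is)Y^{-1}$ preserves $\Dom D$. From $(S-is)D+D(S+is)=T$ we get
\[
DG_s+G_s^*D=G_s^*TG_s .
\]
The case $s=0$ gives the first bound.

The operators $U_N=\frac1\pi\int_{-N}^NG_s\,ds$ are selfadjoint and converge in norm to $\sgn S$. They preserve $\Dom D$, and $\{D,U_N\}=\frac1\pi\int_{-N}^NG_s^*TG_s\,ds$. The integrand has norm at most $\lambda/(g^2+s^2)$. So $\{D,U_N\}$ converges in norm to an operator of norm at most $\lambda/g$. Since $D$ is closed, the claim follows.
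\end{proof}

\noindent\emph{Passing to a Hilbert space.}
Choose a faithful nondegenerate representation of $B$ on a Hilbert space $\mathcal H_0$. The map $Y\mapsto Y\otimes1$ is a faithful unital representation of $\LL(X)$ on $X\otimes_B\mathcal H_0$. A selfadjoint regular operator $Z$ induces a selfadjoint operator $Z\otimes1$, with core $\Dom Z\odot\mathcal H_0$ and resolvent $(Z+i)^{-1}\otimes1$; see \cite[Chapter 9]{Lan}. Thus $Z$ and $Z\otimes1$ have the same spectrum. Our hypotheses on $D$, $S$ and $\Phi$ pass to the induced operators. We may therefore prove norm estimates and invertibility on a Hilbert space, where the spectral projections of $D$ are available.

\begin{lemma}\label{l:comm}
Let $f(x)=(1-x^2/\rho^2)_+^2$. Then $\|[S,f(D)]\|\le 8\lambda/(3\rho)$.
\end{lemma}

\begin{proof}
By rescaling $D$ we may take $\rho=1$. On $\Dom D$, the derivative of $p\mapsto e^{ipD}Se^{ipD}$ is $ie^{ipD}Te^{ipD}$. Hence $\|Se^{ipD}-e^{-ipD}S\|\le\lambda|p|$. Write $f(x)=\frac1{2\pi}\int\hat f(p)e^{ipx}\,dp$. Since $\hat f$ is even,
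\[
\|[S,f(D)]\|=\Big\|\frac1{2\pi}\int\hat f(p)\big(Se^{ipD}-e^{-ipD}S\big)\,dp\Big\|\le\frac\lambda{2\pi}\int|p\hat f(p)|\,dp .
\]
The function $f$ lies in the Sobolev space $H^2(\R)$, with $\|f\|_2^2=\frac{256}{315}$, $\|f'\|_2^2=\frac{256}{105}$ and $\|f''\|_2^2=\frac{128}5$. By Cauchy--Schwarz and Plancherel,
\begin{align*}
\Big(\frac1{2\pi}\int|p\hat f|\,dp\Big)^2
&\le\frac1{2\pi}\int\frac{p^2\,dp}{(p^2+\frac94)^2}\cdot\frac1{2\pi}\int\big(p^2+\tfrac94\big)^2|\hat f|^2\,dp\\
&=\frac16\Big(\frac{128}5+\frac92\cdot\frac{256}{105}+\frac{81}{16}\cdot\frac{256}{315}\Big)=\frac{712}{105}<\frac{64}9.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{p:inv}
If $(\kappa,\rho)$ is good and $\Phi$ is a $\rho$-cutoff, then $L=\kappa D+\Phi S\Phi$ is invertible.
\end{prop}

\begin{proof}
We work on a Hilbert space and put $E=1_{(-\rho,\rho)}(D)$, so that $\Phi E=E$. Since $L$ is selfadjoint, it suffices to show that it is bounded below.

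\smallskip
\emph{Case \textup{(I)}.} We first treat the non-selfadjoint operator $\widetilde L=\kappa D+S\Phi^2$. Let $u\in\Dom D$ be a unit vector, and put $m=\|\Phi u\|^2\in[0,1]$. By Lemma~\ref{l:phase},
\[
\re\ip{S^{-1}u}{\widetilde Lu}=m+\tfrac\kappa2\ip{u}{\{D,S^{-1}\}u}\ge m-\beta .
\]
Hence $\|\widetilde Lu\|\ge g(m-\beta)$. Also $1-\Phi^2\le1-E$, which gives $\|Du\|^2\ge\rho^2(1-m)$, while $\|S\Phi^2u\|\le M\sqrt m$. Therefore
\[
\|\widetilde Lu\|\ge\max\big\{g(m-\beta),\ \kappa\rho\sqrt{1-m}-M\sqrt m\,\big\}.
\]
The first entry is positive for $m>\beta$. The second is positive for $m<m_0$, where $m_0=\kappa^2\rho^2/(\kappa^2\rho^2+M^2)$. Condition (I) says exactly that $\beta<m_0$. So the maximum is a strictly positive continuous function of $m\in[0,1]$, and $\widetilde L$ is bounded below by some $c>0$.

Now put $K=\kappa^{-1}D^{-1}(1-E)(1-\Phi)$. This operator is bounded, has range in $\Dom D$, commutes with $D$ and $\Phi$, and satisfies $\kappa DK=1-\Phi$. Given $v\in\Dom D$, put $w=Lv$ and $u=v-KS\Phi v$. Then
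\begin{align*}
\Phi u&=\Phi v-K(w-\kappa Dv)=v-Kw,\\
\widetilde Lu&=\kappa Dv-(1-\Phi)S\Phi v+S\Phi(v-Kw)=w-S\Phi Kw .
\end{align*}
It follows that
\[
\|v\|\le\|u\|+\|Kw\|\le\big(c^{-1}(1+M\|K\|)+\|K\|\big)\|Lv\| .
\]

\smallskip
\emph{Case \textup{(II)}.} Let $v\in\Dom D$ be a unit vector, and put $a=\|Dv\|$. We have
\[
\re\ip{Dv}{Lv}=\kappa a^2+\tfrac12\ip{\Phi v}{T\Phi v}\ge\kappa a^2-\lambda/2 .
\]
So, if $a>0$,
\begin{equation}\label{eq:high}
\|Lv\|\ge\kappa a-\frac\lambda{2a}.
\end{equation}
For small $a$ we compare with the untruncated operator. For $u\in\Dom D$,
\[
\re\ip{Su}{(\kappa D+S)u}=\|Su\|^2+\tfrac\kappa2\ip u{Tu}\ge(1-\beta)\|Su\|^2 ,
\]
and hence $\|(\kappa D+S)u\|\ge g(1-\beta)\|u\|$. Let $f$ be as in Lemma~\ref{l:comm}. Since $f(D)\Phi=f(D)$,
\[
f(D)Lv=(\kappa D+S)f(D)v-[S,f(D)]\Phi v .
\]
The function $t\mapsto(1-t)_+^2$ is convex, so Jensen's inequality gives
\[
\|f(D)v\|\ge\ip v{f(D)v}\ge(1-a^2/\rho^2)_+^2 .
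\]
As $\|f(D)\|\le1$, we obtain
\begin{equation}\label{eq:low}
\|Lv\|\ge g(1-\beta)\Big(1-\frac{a^2}{\rho^2}\Big)_+^2-\frac{8\lambda}{3\rho}.
\end{equation}
The bound \eqref{eq:high} increases with $a$, and the bound \eqref{eq:low} does not. So for every $b\in(0,\rho)$,
\begin{equation}\label{eq:gap}
\|Lv\|\ge\min\Big\{\kappa b-\frac\lambda{2b},\ \ g(1-\beta)\Big(1-\frac{b^2}{\rho^2}\Big)^2-\frac{8\lambda}{3\rho}\Big\}.
\end{equation}
The first entry is positive for $b>\rho\sqrt\alpha$. By (II), the second is positive for $b$ close to $\rho\sqrt\alpha$.
\end{proof}

\begin{remark}
The estimate \eqref{eq:gap} is an explicit gap. For $\kappa=g^2/(3\lambda)$ and $\rho\ge11\lambda/g$, the choice $b=2.2\,\lambda/g$ gives $|L|\ge g/2$. Case (II) uses $\|Su\|\ge g\|u\|$ only for $u=f(D)v$. So invertibility under (II) needs only a local gap in the sense of \cite{CS}.
\end{remark}

\section{The Kasparov product}\label{s:product}

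We use the functoriality and split exactness of $KK$-theory, and the following two theorems. They hold over $\R$ and over $\C$.

\smallskip
\noindent\emph{Connes--Skandalis criterion} (\cite{CoSk}, \cite[\S18.4]{Bla}, \cite[\S2]{Kas88}). Let $(E_1,F_1)$ and $(E_2,F_2)$ be Kasparov modules for $(\F,A)$ and $(A,B)$. A Kasparov module $(E_1\hot_AE_2,F)$ represents their product if $F$ is an $F_2$-connection and $\{F_1\hot1,F\}\ge0$ modulo compact operators.

\smallskip
\noindent\emph{Bott periodicity} (\cite[\S5]{Kas80}). Let $\Cl$ be the Clifford algebra generated by one odd selfadjoint unitary $e$. Then $\mathsf b=[\Sigma\Cl,(2t-1)e]\in KK(\F,\Sigma\Cl)$ is a $KK$-equivalence.

\subsection{Spectral flow classes}
This subsection collects standard material; compare \cite{Wahl,BCDR}.

\begin{lemma}\label{l:pert}
Let $Z$ be selfadjoint and regular on $X$, and let $f$ be continuous on $\R$ with finite limits at $\pm\infty$. Then $f(Z+W)$ depends norm continuously on $W=W^*\in\LL(X)$. Moreover:
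\begin{enumerate}
\item[(a)] if $W(Z+i)^{-1}$ is compact, so is $f(Z+W)-f(Z)$;
\item[(b)] if $a\in\LL(X)$ and $(Z+i)^{-1}a$ is compact, so is $(f(Z+W)-f(Z))a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f(x)=(x-z)^{-1}$ with $z\notin\R$, all claims follow from the resolvent identity. These functions span a dense subspace of $C_0(\R)$, so it remains to treat $f=\arctan$. We have
\[
\frac12\int_{1\le|s|\le N}\frac{ds}{x+is}=\arctan x-\arctan(x/N).
\]
The operators $\arctan(Z/N)$ and $\arctan((Z+W)/N)$ tend to zero strongly. Hence
\[
\arctan(Z+W)-\arctan Z=-\frac12\int_{|s|\ge1}(Z+W+is)^{-1}W(Z+is)^{-1}\,ds .
\]
The integrand has norm at most $\|W\|/s^2$, and the claims follow.
\end{proof}

Let $(Z_0,Z_1)$ be a pair on $X$, and put $Z_t=(1-t)Z_0+tZ_1$. Choose $\varepsilon>0$ with $|Z_0|,|Z_1|\ge\varepsilon$. Choose an odd continuous $\chi:\R\to[-1,1]$ which equals $\sgn$ outside $(-\varepsilon,\varepsilon)$. By Lemma~\ref{l:pert}, the function $t\mapsto\chi(Z_t)^2-1$ lies in $\Sigma\K(X)=\K(\Sigma X)$. We define
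\[
\SF(Z_0,Z_1)=\big[\Sigma X,\ \chi(Z_t)\big]\in KK(\F,\Sigma B).
\]
For example, $\mathsf b=\SF(-e,e)$.

A linear homotopy shows that the class does not depend on $\chi$. It is additive under direct sums and invariant under even unitaries. It vanishes on \emph{constant} pairs $(Z,Z)$, which give degenerate modules. It is also unchanged along a path of pairs obtained by norm continuous bounded perturbations. Indeed, one $\varepsilon$ works along the whole path, and Lemma~\ref{l:pert} then gives a homotopy of Kasparov modules.

We also need naturality. Let $\sigma:A^+\to J^+$ be a unital graded $*$-homomorphism which maps the ideal $A$ into an ideal $J$, both $\sigma$-unital. For odd selfadjoint invertibles $h_j\in A_V^+$ with $h_1-h_0\in A_V$, we have
\begin{equation}\label{eq:nat}
\sigma_*\SF(h_0,h_1)=\SF(\sigma(h_0),\sigma(h_1)).
\end{equation}
To see this, note that the right side is computed on $Y_1=V\hot J$, and the left side on the submodule $Y_0=V\hot\overline{\sigma(A)J}$. The algebra $A^+_V$ acts on
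\[
Y=\{y\in C([0,1],Y_1):y(0)\in Y_0\}.
\]
The ideal $A_V$ acts compactly on $Y$, since its action is spanned by the rank one operators of constant sections with values in $V\hot\sigma(A)$. So $Y$ provides a homotopy between the two sides, as in \cite[Proposition 5.5]{Kaad}.

The next lemma is a form of Lyapunov's classical inertia argument.

\begin{lemma}\label{l:lyap}
Let $Z$ be selfadjoint, regular and invertible, and let $Y=Y^*\in\LL(X)$. Suppose that $\ip{Zy}{Yy}+\ip{Yy}{Zy}\ge0$ for all $y\in\Dom Z$. Then $\{Y,\sgn Z\}\ge0$.
\end{lemma}

\begin{proof}
Let $G_s=(Z+is)^{-1}$, $x\in X$ and $y=G_sx$. Then
\[
\ip x{(YG_s+G_s^*Y)x}=\ip{Zy}{Yy}+\ip{Yy}{Zy}\ge0 .
\]
Integrate over $s\in[-N,N]$. The selfadjoint operators $\frac1\pi\int_{-N}^NG_s\,ds=\frac2\pi\arctan(NZ^{-1})$ converge strongly to $\sgn Z$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:C}}
The operators $L_j$ are invertible by Proposition~\ref{p:inv}. The operator
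\[
(L_1-L_0)(D+i)^{-1}=\Phi\,\pi(h_1-h_0)(D+i)^{-1}\Phi
\]
is compact, and $(D+i)(L_0+i)^{-1}$ is bounded and adjointable. So $(L_0,L_1)$ is a pair.

\smallskip
\emph{Step 1: removing the cutoff.} For $r\in[0,1]$, the operator $(1-r)\Phi+r$ is again a $\rho$-cutoff. We obtain a path of pairs, along which $\SF$ is constant. To prove the product formula we may thus assume that $\Phi=1$.

\smallskip
\emph{Step 2: making $\pi$ nondegenerate.} Put $F_D=D(1+D^2)^{-1/2}$, $J=\pi(A)+\K(X)$ and $J^+=\pi(A^+)+\K(X)$. Then $J$ is a $\sigma$-unital ideal in $J^+$, and it acts nondegenerately on $X$. The operator $F_D$ defines a Kasparov $(J,B)$-module whose pullback to $A$ is $[D]$, and $(D+i)^{-1}a$ is compact for $a\in J$. By \eqref{eq:nat} and functoriality of the product, it suffices to compute the product over $J$ of $\SF(S_0,S_1)\in KK(\F,\Sigma J)$ with $[X,F_D]$.

\smallskip
\emph{Step 3: the product.} Put $S_t=(1-t)S_0+tS_1$ and $L_t=\kappa D+S_t$. Choose one function $\chi$ for both pairs $(S_0,S_1)$ and $(L_0,L_1)$. By nondegeneracy,
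\[
\Sigma(V\hot J)\hot_{\Sigma J}\Sigma X=\Sigma(V\hot X).
\]
We check the Connes--Skandalis criterion for the operator $\chi(L_t)$ on this module.

The function $\chi(\kappa x)-x(1+x^2)^{-1/2}$ lies in $C_0(\R)$. Together with Lemma~\ref{l:pert}(b), this shows that
\begin{equation}\label{eq:conn}
(\chi(L_t)-F_D)\,a\ \text{ is compact for all }a\in J_V\text{ and }t\in[0,1].
\end{equation}
The constant operator $1\hot F_D$ is an $F_D$-connection, because $F_D$ has compact graded commutators with $J$. By \eqref{eq:conn} and norm continuity in $t$, the product of $\chi(L_t)-F_D$ with any element of $\Sigma J_V$ is compact on $\Sigma(V\hot X)$. Hence $\chi(L_t)$ is an $F_D$-connection too.

For positivity put $N_t=\{\chi(S_t),\chi(L_t)\}$. Then
\[
N_t-N_0=\{\chi(S_t)-\chi(S_0),\chi(L_t)\}+\{\chi(S_0),\chi(L_t)-\chi(L_0)\}.
\]
The element $\chi(S_t)-\chi(S_0)$ is odd and lies in $J_V$, so its anticommutator with $F_D$ is compact. By \eqref{eq:conn} the first term is compact. The second term is compact by Lemma~\ref{l:pert}(a). Consequently
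\[
t\longmapsto N_t-\big((1-t)N_0+tN_1\big)
\]
belongs to $\Sigma\K(V\hot X)$. It remains to show that $N_0\ge0$ and $N_1\ge0$.

For $j=0,1$ and $y\in\Dom D$, the inequality $\beta<1$ gives
\[
\ip{L_jy}{S_jy}+\ip{S_jy}{L_jy}=\ip y{(2S_j^2+\kappa\{D,S_j\})y}\ge0 .
\]
Lemma~\ref{l:lyap} yields $\{S_j,\sgn L_j\}\ge0$. Apply that lemma again, with $Z=S_j$ and $Y=\sgn L_j$. It gives $N_j=\{\sgn S_j,\sgn L_j\}\ge0$. This proves the product formula.

\smallskip
\emph{Step 4: the two variants.} Let $\Phi$ be supported in $[-R,R]$. Put $L_t=\kappa D+\Phi S_t\Phi$ and $L_t'=\kappa D_R+\Phi S_t\Phi$. We have $\Phi=f(D)\Phi$ for some $f\in C_c(\R)$, so $L_1'-L_0'$ is compact.

Pass to a Hilbert space as in \S\ref{s:inv}. The projection $1_{[-R,R]}(D)$ reduces both $L_t$ and $L_t'$. They agree on its range. On its kernel they equal $\kappa D$ and $\kappa R\sgn D$ respectively. Hence $L_0'$ and $L_1'$ are invertible, and $\chi(L_t')=\chi(L_t)$ as soon as $\varepsilon\le\kappa R$. So the two pairs define the same Kasparov module.

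If $\Phi$ is a projection, then $(L_0,L_1)$ is the direct sum of its restriction to the range of $\Phi$ and a constant pair.

\smallskip
\emph{Step 5: every class has an input.} By Bott periodicity, every class in $KK(\F,\Sigma A)$ is $\mathsf b\otimes_{\Cl}z$ for some $z\in KK(\Cl,A)$. Represent $z$ by $(Y,F)$, with $\Cl$ acting unitally and $F=F^*$. Replacing $F$ by $c_1(\frac12(F-eFe))$, we may assume that $Fe=-eF$ and $\|F\|\le1$. Put
\[
U_t=F+(2t-1)(1-F^2)^{1/2}e .
\]
Then $1-U_t^2=4t(1-t)(1-F^2)$, the difference $U_t-F$ is compact, and $\{(2t-1)e,U_t\}\ge0$. By the Connes--Skandalis criterion, $\mathsf b\otimes_{\Cl}z=\SF(U_0,U_1)$. Here $U_0,U_1$ are odd selfadjoint unitaries with compact difference.

Add a constant pair and use Kasparov's stabilization theorem, so that $Y$ becomes the standard graded module over $A$. Next add the constant pair $(-U_0,-U_0)$ on a copy of $Y$ with the opposite grading. The first entry is now $U=U_0\oplus(-U_0)$. It anticommutes with the flip $U'$ of the two summands, and the even unitary $(1+U'U)/\sqrt2$ conjugates $U$ to $U'$.

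Our class is therefore $\SF(U',U'+W)$ with $W$ compact. Approximate $W$ by an odd selfadjoint finite matrix over $\mathcal A$, and discard the remaining constant summand. The result is an input, in which $h_0$ is a scalar matrix. \qed

\section{Trivially graded algebras}\label{s:even}

In this section $A$ and $B$ are trivially graded. The next lemma is the familiar equality of spectral flow and relative index; compare \cite{Wahl}.

\begin{lemma}\label{l:rel}
Let $Z_0,Z_1$ be bounded selfadjoint invertibles with compact difference on a trivially graded Hilbert $B$-module. Then $\SF(Z_0\otimes e,Z_1\otimes e)=[Z_0:Z_1]\otimes\mathsf b$.
\end{lemma}

\begin{proof}
Both sides are additive, are invariant under homotopy and unitary equivalence, and vanish when $Z_0=Z_1$. Replace each $Z_j$ by its phase, and stabilize both eigenspaces of $Z_0$. We may then assume that $Z_0=1\oplus(-1)$ on $\ell^2(B)\oplus\ell^2(B)$. Approximating $Z_1-Z_0$ by a finite matrix, we reduce to $Z_j\in M_n(B^\sim)$, where $B^\sim$ is the unitization. By \eqref{eq:nat} and split exactness, we may replace $B$ by $B^\sim$.

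So let $B$ be unital and let the module be $B^n$. All operators are now compact. Rotating the second entry deforms $(Z_0,Z_1)\oplus(-1,Z_0)$ into $(Z_0,Z_0)\oplus(-1,Z_1)$. It therefore suffices to treat $(-1,2p-1)$ for a projection $p$. This is constant on $(1-p)B^n$. On $pB^n$ it gives the operator $(2t-1)e$, which represents $[p]\otimes\mathsf b$.
\end{proof}

\begin{cor}\label{c:even}
Let $(X,\pi,D)$ be an unbounded Kasparov $(A,B)$-module with grading operator $\gamma$, and let $A^+$ be trivially graded. Let $H_0,H_1\in M_n(A^+)$ be selfadjoint invertibles with $H_1-H_0\in M_n(A)$. Suppose that each $\pi(H_j)$ preserves $\Dom D$ and has bounded commutator with $D$. Let $(\kappa,\rho)$ be good for both, and let $\Phi$ be a $\rho$-cutoff supported in $[-R,R]$. Then the operators
\[
\Lambda(H_j)=\kappa D_R+\Phi\gamma\pi(H_j)\Phi
\]
are invertible, and
\[
[H_0:H_1]\otimes_A[D]=[\Lambda(H_0):\Lambda(H_1)]\quad\text{in }K_0(B).
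\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:C} to the $(A\otimes\Cl,B\otimes\Cl)$-module $(X\hot\Cl,D\hot1)$ and to $h_j=H_j\otimes e\in M_n(A^+)\otimes\Cl$. In ungraded notation $S_j=\gamma\pi(H_j)\otimes e$. So the constants $g,M,\lambda$ of $S_j$ are those of $\pi(H_j)$, and the bounded localizers are
\[
\kappa D_R\otimes1+\Phi\gamma\pi(H_j)\Phi\otimes e .
\]
The operator $\frac{1+\gamma}2\otimes1+\frac{1-\gamma}2\otimes e$ is an even unitary from $X^n\hot\Cl$ to the same module graded by $\Cl$ alone. It conjugates these localizers to $\Lambda(H_j)\otimes e$. Lemma~\ref{l:rel}, applied to both sides of the formula in Theorem~\ref{t:C}, gives
\[
\big([H_0:H_1]\otimes_A[D]\big)\otimes\mathsf b=[\Lambda(H_0):\Lambda(H_1)]\otimes\mathsf b .
\]
Now cancel the $KK$-equivalence $\mathsf b$.
\end{proof}

For instance, let $p\in M_n(\mathcal A^\sim)$ be a projection with scalar part $s(p)$. Take $H_1=2p-1$, $H_0=2s(p)-1$ and $\kappa=1/\rho$. Then the corollary computes the pairing of $[p]-[s(p)]$ with $[D]$ for every $\rho>2\|[D,\pi(p)]\|$. This is the pairing of \cite[Theorem 9.1]{Kaad}, here without the assumption of a compact resolvent.

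\begin{proof}[Proof of Theorem~\ref{t:A}]
Put $\Omega=\supp\phi$ and choose $R$ with $\Omega\subset[-R,R]$. Apply Corollary~\ref{c:even} with $A=A^+=C^*(1,H)$, $H_0=-1$ and $H_1=H$. Every $(\kappa,\rho)$ is good for $-1$, so
\[
\Ind(H,D)=[\Lambda(-1):\Lambda(H)].
\]

For $H'\in\{-1,H\}$ and $r\in[0,1]$, consider $(1-r)\Lambda(H')+rL(H')$. We check on a Hilbert space that it is invertible. The projection $1_\Omega(D)$ commutes with $\gamma$ and reduces this operator. On its range the operator equals $\Lambda(H')$, which is invertible. On its kernel the operator equals $u(D)-\gamma v(D)$, where
\[
u(x)=\kappa\big((1-r)c_R(x)+rx\psi(x)^2\big),\qquad v(x)=r\big(1-\psi(x)^4\big)^{1/2}.
\]
Since $u$ is odd and $v$ is even, the square is $(u^2+v^2)(D)$. Outside $\Omega$ we have $|x|\ge\rho$, hence $|u|\ge\kappa\rho(1-r+r\psi^2)$ and $u^2+v^2\ge\frac12\min\{1,\kappa^2\rho^2\}$. This proves invertibility. The operators for $H'=H$ and $H'=-1$ differ by the compact operator $\Phi\gamma(H+1)\Phi$. Therefore $\Ind(H,D)=[L(-1):L(H)]$.

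Next,
\[
L(-1)=\kappa D\Psi^2-\gamma\big(\Phi^2+(1-\Psi^4)^{1/2}\big).
\]
For $s\in[0,1]$, the operator $(1-s)L(-1)-s\gamma$ is a compact perturbation of $-\gamma$, and its square is at least $s^2$. It is also invertible at $s=0$. Hence $[L(-1):L(H)]=[-\gamma:L(H)]$.

Finally let $B=\C$, and use Corollary~\ref{c:even} with $\Phi=P$ and $R=\rho$. The operators $\Lambda(-1)$ and $\Lambda(H)$ agree on $(1-P)X$, and $PX$ is finite-dimensional. So
\[
\Ind(H,D)=\tfrac12\sig\big(P(\kappa D+\gamma H)P\big)-\tfrac12\sig\big(P(\kappa D-\gamma)P\big).
\]
The matrix $P(sD-\gamma)P$ is invertible for every real $s$. So the last signature equals $-\sig(\gamma P)$, which gives \eqref{eq:sig}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:radius}]
For (b), the left side of (I) equals $M\lambda/(g^2\rho)<1$. For (a), Lemma~\ref{l:phase} with $S=\gamma H$ gives $\|[D,\sgn H]\|\le\lambda/g$. So the left side of (I) for $\sgn H$ is at most $\lambda/(g\rho)<1$.

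For (c) we have $\beta=\frac16$ and $\alpha\le\frac3{32}$, and (II) holds because $(\frac{29}{32})^2\cdot\frac56>\frac23$. For (d) we have $(1-\alpha)^2(1-\beta)\ge\varepsilon^3/(1+\varepsilon)^2$, so (II) holds once $\rho g/\lambda>8(1+\varepsilon)^2/(3\varepsilon^3)$.
\end{proof}

\begin{remark}\label{r:contains}
Condition \eqref{eq:kaadcond} implies that $(\kappa,\rho)$ is good. This is clear if $\lambda=0$. Otherwise rescale so that $g=\lambda=1$. Then $M\ge1$ and $\kappa+2M/\rho<\min\{1,\kappa^2\rho^2\}$.

If $\kappa\ge\frac18$, then $M^2\alpha=(2M/\rho)^2/(8\kappa)<1-\kappa<1-\beta$, so (I) holds. If $\kappa<\frac18$, then $\kappa^2\rho^3>2$ gives $\rho>5$ and $\kappa\rho^2>3$. Thus $\alpha<\frac16$ and $\beta<\frac1{16}$, and (II) holds because $(\frac56)^2\cdot\frac{15}{16}>\frac8{15}$.
\end{remark}

\begin{remark}[Other degrees]
For suitable Clifford algebras $C$ and $C'$ one has $K_i(A)\cong KK(\F,\Sigma(A\otimes C))$ and $KK_j(A,B)\cong KK(A,B\otimes C')$. Theorem~\ref{t:C}, applied to $[D]\hot1_C$, computes the pairing in these degrees with the same constants.

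For example, an odd cycle is $(X\otimes\Cl,D\otimes e)$, and a unitary $u$ gives $h_1=\left(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right)$. Conjugating as in Corollary~\ref{c:even}, with the grading of $V$ in place of $\gamma$, we obtain the odd localizer
\[
\begin{pmatrix}\kappa D&\Phi u\Phi\\ \Phi u^*\Phi&-\kappa D\end{pmatrix}.
\]
With $\kappa=1/\rho$ it computes the pairing for every $\rho>\|[D,u]\|$. This too is optimal. Let $D$ be the position operator on $\ell^2(\mathbb Z)$ and $u$ the shift, so that $\|[D,u]\|=1$. Then $u$ and $u^*$ have different indices, but both compress to $0$ in any window of radius less than $1$.
\end{remark}

\section{Optimality: proof of Theorem~\ref{t:B}}\label{s:opt}

Dividing $H$, $\kappa$ and $\lambda$ by $g$, we may assume that $g=1$. Write
\[
X=X_+\oplus X_-,\qquad D=\begin{pmatrix}0&D_0^*\\D_0&0\end{pmatrix},\qquad H=H_+\oplus H_- .
\]
In finite dimensions,
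\[
\|[D,H]\|=\|D_0H_+-H_-D_0\|,\qquad
\Ind(H,D)=\operatorname{rank}1_{>0}(H_+)-\operatorname{rank}1_{>0}(H_-).
\]
We use the matrices
\[
\sigma_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},\qquad q=\diag(0,1).
\]
They satisfy $\sigma_\theta^2=1$ and
\begin{equation}\label{eq:block}
\|q\sigma_\theta-\sigma_{\theta'}q\|\le\|[q,\sigma_\theta]\|+\|\sigma_\theta-\sigma_{\theta'}\|\le1+|\theta-\theta'| .
\end{equation}

\smallskip
\emph{Part \textup{(a)}.} Choose $r\in(\rho,\lambda)$ and $n\ge2$ with $r(1+\pi/n)\le\lambda$. Put $\theta_j=j\pi/n$. Let $X_\pm=(\C^2)^n$ and $D_0=rq\oplus\dots\oplus rq$. Define
\begin{align*}
H_+&=\bigoplus_{j=0}^{n-1}\sigma_{\theta_j},&
H_-&=\bigoplus_{j=0}^{n-1}\sigma_{\theta_{j+1}},\\
H_+''&=\diag(1,1)\oplus\bigoplus_{j=1}^{n-1}\sigma_{\theta_j},&
H_-''&=\diag(-1,1)\oplus\bigoplus_{j=1}^{n-1}\sigma_{\theta_j}.
\end{align*}
The first block of $H''$ commutes with $D$. By \eqref{eq:block}, both $[D,H]$ and $[D,H'']$ have norm at most $\lambda$. The indices are
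\[
\Ind(H,D)=n-n=0,\qquad \Ind(H'',D)=(n+1)-n=1 .
\]

The range of $1_{[-\rho,\rho]}(D)$ is $\ker D$, which is spanned by the first basis vector of each copy of $\C^2$. On $\ker D\cap X_+$, both $H$ and $H''$ compress to $\diag(\cos\theta_0,\dots,\cos\theta_{n-1})$. On $\ker D\cap X_-$ they compress to
\[
\diag(\cos\theta_1,\dots,\cos\theta_{n-1},-1)\quad\text{and}\quad\diag(-1,\cos\theta_1,\dots,\cos\theta_{n-1}).
\]
These differ by a permutation of the basis of $\ker D\cap X_-$. Extended by the identity, this permutation is a unitary which commutes with $D$ and $\gamma$. Conjugating $H''$ by it gives an example $H'$ of index $1$ with the same compression as $H$. Since $H^2=H'^2=1$, we may replace any $f$ by the affine function that agrees with it at $\pm1$. So $f(H)$ and $f(H')$ have the same compression.

\smallskip
\emph{Part \textup{(b)}.} Suppose that $\rho\le\lambda$. Take $X_\pm=\C^2$, $D_0=\rho q$ and $H_\pm=\sigma_{\pi/2}$. Then $\|[D,H]\|=\rho$, and $P(\kappa D+\gamma H)P$ is the zero $2\times2$ matrix.

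Suppose that $\kappa\ge2/\lambda$. Take $X_\pm=\C$, $D_0=\lambda/2$ and $H=\gamma$. Then $\|[D,H]\|=\lambda$ and the index is $1$. If $P=0$, the right side of \eqref{eq:sig} is $0$. Otherwise $P=1$, and $\kappa D+\gamma H$ has eigenvalues $1\pm\kappa\lambda/2$. So it is singular, or the right side of \eqref{eq:sig} is again $0$.

Finally suppose that $\kappa<\lambda/(2\rho^2)$. By the previous case we may assume that $\kappa<2/\lambda$, and then $\kappa\rho<1$. Choose $\theta$ with $\cos\theta=\kappa\rho$, and choose $a\in(0,\rho)$ with $2\kappa\rho^2+\rho-a\le\lambda$. Take $X_\pm=\C^2$, $D_0=\diag(a,\rho)$, $H_+=\sigma_\theta$ and $H_-=\sigma_{\pi-\theta}$. Then
\[
D_0H_+-H_-D_0=\begin{pmatrix}2a\cos\theta&(a-\rho)\sin\theta\\(\rho-a)\sin\theta&-2\rho\cos\theta\end{pmatrix}
\]
has norm at most $2\kappa\rho^2+\rho-a\le\lambda$. The index is $0$, and $\sig(\gamma P)=0$. But
\[
P(\kappa D+\gamma H)P=\kappa\begin{pmatrix}\rho&a\\a&\rho\end{pmatrix}
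\]
is positive definite, so the right side of \eqref{eq:sig} equals $1$. \qed

\smallskip
All matrices in these examples are real, so the bounds are also optimal over $\R$.

\end{document}
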